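\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}
\title{Excited states of the Birman-Wenzl-Murakami wheel condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every degree, the polynomials obeying the three-point wheel
condition whose ground states carry Pasquier's representation of the
Birman-Wenzl-Murakami algebra. They are generated by the ground states and have
an explicit basis. They have a free resolution whose ranks are the dimensions of
the irreducible representations labelled by self-conjugate partitions. In the
rational limit they form the equivariant Chow group of the Brauer loop scheme.
For wheels of any length we find generators and the Hilbert series at the
undeformed point.
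\end{abstract}

\section{Introduction and Conclusion}

Pasquier \cite{pasquier} studied polynomials which vanish when three of their
variables form a wheel. He showed that those of lowest degree, the ground states,
carry an irreducible representation of the Birman-Wenzl-Murakami (B.M.W.)
algebra. He left open the description of the polynomials of higher degree, the
excited states, and the case of longer wheels. Here we solve the first problem
for three-point wheels, and we solve it for all wheels at the undeformed point.

The quantum Hall states of Read and Rezayi \cite{RR} are symmetric polynomials
vanishing when $k+1$ variables coincide. Their excitations are well understood
\cite{MR,SF}. So are those of the deformations governed by the Hecke algebra,
where Macdonald polynomials provide a basis \cite{FJMM,kasatani}. The condition
of \cite{pasquier} has two independent parameters $q,p$ and does not belong to
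this family. One extends the variables $z_1,\dots,z_n$ by
$z_{i+n}=q^{2k}p^2z_i$ and requires
\begin{equation}
P(z_{i_0}=z,\ z_{i_1}=q^2z,\ \dots,\ z_{i_k}=q^{2k}z)=0
\quad\mbox{for } i_0<\dots<i_k<i_0+n .
\label{wheel}
\end{equation}
Equivalently, $P$ vanishes when $k+1$ of the variables $z_1,\dots,z_n$, read in
increasing order of their indices, have consecutive ratios $q^2$, with at most
one exception equal to $p^2$.

We work over $K=\C(q,p)$, or over $K=\C(q)$ with $p=q^\gamma$ for an integer
$\gamma\ne1$. The value $\gamma=-2$ gives the cyclic case of \cite{pasquier}. Let
$J_{n,k}$ be the ideal of $R=K[z_1,\dots,z_n]$ defined by (\ref{wheel}), and
$J_n=J_{n,2}$.

A \emph{matching} $\mu$ is a set of disjoint pairs in $\{1,\dots,n\}$. There are
$N_{n,m}=\binom n{2m}(2m-1)!!$ matchings with $m$ pairs. The irreducible
representations of the generic B.M.W. algebra are labelled by the partitions
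$\lambda$ such that $n-|\lambda|=2m$ is even and nonnegative. Their dimensions
are $D_\lambda=N_{n,m}\dim S^\lambda$, where $S^\lambda$ is the Specht module
\cite{wenzl}.

\begin{theorem}\label{main}
Let $n\ge3$.
\begin{enumerate}
\item[(a)] The ideal $J_n$ is generated by its ground states.
\item[(b)] There are explicit polynomials $P_\mu$ of degree $\binom n2-|\mu|$,
one for each matching, such that every element of $J_n$ is uniquely a sum
$\sum_\mu P_\mu g_\mu$, where the polynomial $g_\mu$ does not depend on $z_j$ for
any pair $\{i<j\}$ of $\mu$. The Hilbert series of $J_n$ is
\begin{equation}
\sum_m N_{n,m}\,\frac{x^{\binom n2-m}}{(1-x)^{n-m}} .
\label{hilb2}
\end{equation}
\item[(c)] For $n$ even and $f\ge0$, the elements of $J_n$ of degree at most
$n-2+f$ in each variable form a space of dimension
\begin{equation}
\sum_m N_{n,m}\,(2f+1)^m f^{\,n-2m}.
\label{sphere}
\end{equation}
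They are the combinations of ground states whose coefficients have degree at most
$f$ in each variable.
\item[(d)] $J_n$ has a graded free resolution whose $i$-th term is
\begin{equation}
\bigoplus_\lambda R\Big(-\frac{n(n-2)+|\lambda|}2\Big)^{D_\lambda}.
\label{betti}
\end{equation}
The sum runs over the self-conjugate B.M.W. labels $\lambda$ having $i$ boxes
strictly above the diagonal.
\end{enumerate}
\end{theorem}

Part (c) counts the states on a sphere carrying $f$ extra flux quanta. In part
(d), the term $i=0$ for $n$ even is $\lambda=\emptyset$, which is Pasquier's
representation. The resolution is the analogue of the BGG resolutions of the
ideals of $(k+1)$-fold diagonals \cite{BGS,BNS}.

When $q,p\to1$, the $k+1$ wheels carried by a set of $k+1$ variables merge into a
double point. Let $J^0_{n,k}\subset\C[z_1,\dots,z_n]$ be the ideal of polynomials
which vanish, with all their first derivatives, when any $k+1$ variables
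coincide. Let $I_{n,k}$ be the ideal of polynomials which vanish when any $k$
variables coincide, and $h_{n,k}(x)$ its Hilbert series, which is known from
\cite{BGS,BNS}. In section \ref{products} we attach a product of linear factors
to each way of selecting $r$ clusters of $k$ variables and dividing the other
variables into $k-1$ blocks. When no variable is left over, it is the factorized
term from which the Read-Rezayi state is built in \cite{pasquier}.

\begin{theorem}\label{allk}
For every $k\ge2$, the ideal $J^0_{n,k}$ is generated by the cluster products.
Its Hilbert series is
\begin{equation}
\sum_{0\le r\le n/k}\frac{n!}{k!^r\,r!\,(n-rk)!}\;
\frac{x^{kr(r-1)+2r(n-rk)}}{(1-x)^r}\;h_{n-rk,k}(x).
\label{hilbk}
\end{equation}
This series is a coefficientwise upper bound for that of $J_{n,k}$.
\end{theorem}

On the geometric side, Knutson and Zinn-Justin \cite{KZJ1,KZJ2} identified the
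ground states of the rational limit, found by Di Francesco and Zinn-Justin
\cite{DFZJ}, with the classes of the components of the Brauer loop scheme. We
extend this to all degrees.

\begin{theorem}\label{chow}
For $n\ge4$ even, the multidegree is an isomorphism from the torus-equivariant
Chow group of the Brauer loop scheme, with complex coefficients, onto the
rational limit of $J_n$.
\end{theorem}

The proofs filter the undeformed ideal by evaluation on clusters, a method due to
Stoyanovsky and Feigin \cite{SF} for symmetric polynomials. They use the theorem
of Li and Li \cite{LiLi} on $I_{n,k}$ and that of Bouc \cite{bouc} on matching
complexes. The ground states are those of \cite{pasquier,DFZJ}.

We fall short of a complete answer in two respects. For $k\ge3$ and generic $q,p$
we obtain only the upper bound of Theorem \ref{allk}. For $k=2$ and generic $q,p$
we do not construct an action of the B.M.W. algebra on the higher terms of
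(\ref{betti}), nor do we show that this resolution is minimal for every $n$. At
$q=p=1$ it is minimal, and its terms carry the expected representations of the
symmetric group.

The paper has two sections. The first treats the undeformed condition, and the
second deforms the result when $k=2$. Appendix \ref{examples} lists the first
resolutions. Appendix \ref{brauer} treats the rational limit and proves Theorem
\ref{chow}.

\section{The undeformed wheel condition}

In this section $k\ge2$ and the ground field is $\C$. For a set $C$ of indices,
$\Delta(C)=\prod_{i<j\in C}(z_i-z_j)$. We use the following theorem \cite{LiLi}:
\emph{the ideal $I_{n,k}$ is generated by the products
$\Delta(C_1)\cdots\Delta(C_{k-1})$, where $C_1,\dots,C_{k-1}$ is a partition of
the $n$ indices into possibly empty blocks.}

\subsection{Cluster products}\label{products}

Divide $\{1,\dots,n\}$ into $r\ge0$ \emph{clusters} $A_1,\dots,A_r$ of size $k$
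and $k-1$ possibly empty \emph{blocks} $C_1,\dots,C_{k-1}$. If $r=0$, call two
indices \emph{neighbours} when they lie in the same block. If $r\ge1$, place the
indices on a circle of length $kr$ as follows:
\begin{itemize}
\item the elements of $A_a$, in any order, at $a,\ a+r,\ \dots,\ a+(k-1)r$;
\item all the elements of $C_c$ at $cr+\frac12$.
\end{itemize}
The position $\frac12$ stays empty. Two indices are then neighbours when their
distance is less than $r$. The \emph{cluster product} is
\begin{equation}
G=\prod_{i<j\ {\rm neighbours}}(z_i-z_j).
\label{G}
\end{equation}
To \emph{evaluate} a polynomial on $A_1,\dots,A_r$ means to set $z_i=w_a$ for all
$i\in A_a$. The other indices are called \emph{free}. Put
\begin{equation}
\Phi=\prod_{a<a'}(w_a-w_{a'})^{2k}\ \prod_a\prod_{j\ {\rm free}}(w_a-z_j)^2 .
\label{Phi}
\end{equation}

\begin{lemma}\label{cluster}
(i) $G$ belongs to $J^0_{n,k}$. (ii) $G$ vanishes when $k$ variables coincide,
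unless they form one of the clusters $A_a$. (iii) The evaluation of $G$ on
$A_1,\dots,A_r$ is $\pm\Phi\,\Delta(C_1)\cdots\Delta(C_{k-1})$.
\end{lemma}

\begin{proof}
For (i) it is enough that any $k+1$ indices contain two pairs of neighbours. For
(ii) it is enough that any $k$ indices not forming a cluster contain one such
pair. When $r=0$ this holds because there are only $k-1$ blocks, and (iii) is
trivial. Let $r\ge1$.

A set of $k+1$ indices cuts the circle into $k+1$ gaps of total length $kr$. A
gap shorter than $r$ gives a pair of neighbours, and different gaps give
different pairs since $k+1\ge3$. If at most one gap is shorter than $r$, then $k$
gaps have length $r$ and the last has length $0$. Two of the indices then lie in
one block, and the set occupies all $k$ positions $cr+\frac12$. This is impossible
because $\frac12$ is empty.

Similarly, $k$ indices without neighbours have all their gaps equal to $r$. They
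cannot sit at half-integer positions, so they form a cluster.

Finally, an index outside $A_a$ lies strictly between two consecutive elements of
$A_a$, and these are its only two neighbours in $A_a$. Two free indices are
neighbours exactly when they lie in the same block. This gives (iii).
\end{proof}

\subsection{The cluster filtration}\label{filtration}

Let $F_r\subset J^0_{n,k}$ be the ideal of the elements whose evaluation on every
family of $r+1$ disjoint clusters is zero. Thus $F_{-1}=0$, and
$F_r=J^0_{n,k}$ for $r\ge\lfloor n/k\rfloor$.

\begin{lemma}\label{graded}
Evaluation induces an isomorphism
\begin{equation}
F_r/F_{r-1}\ \simeq\ \bigoplus_{\{A_1,\dots,A_r\}}
\Phi\cdot\C[w_1,\dots,w_r]\otimes I_{n-rk,k},
\label{gr}
\end{equation}
where $I_{n-rk,k}$ is taken in the free variables. The cluster products with $r$
clusters generate $F_r/F_{r-1}$.
\end{lemma}

\begin{proof}
Let $P\in F_r$, and evaluate it on $A_a$ alone. The result vanishes to second
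order at $z_j=w_a$ for each $j\notin A_a$, so it is divisible by
$\prod_{j\notin A_a}(w_a-z_j)^2$. After evaluation on the other clusters, this
product becomes
\[
\prod_{a'\ne a}(w_a-w_{a'})^{2k}\prod_{j\ {\rm free}}(w_a-z_j)^2 .
\]
Since $a$ is arbitrary, the full evaluation of $P$ is divisible by $\Phi$. The
quotient vanishes when $k$ free variables coincide, because $P\in F_r$. We thus
have a map from $F_r$ to the right side of (\ref{gr}), and its kernel is
$F_{r-1}$ by definition.

By Lemma \ref{cluster}, a cluster product built on $A_1,\dots,A_r$ lies in $F_r$
and evaluates to zero on every other family of $r$ clusters. On $A_1,\dots,A_r$
it gives $\pm\Phi\,\Delta(C_1)\cdots\Delta(C_{k-1})$. By the theorem of Li and
Li, these polynomials generate the corresponding summand over
$\C[z_1,\dots,z_n]$. The map is therefore onto.
\end{proof}

The polynomial $\Phi$ has degree $kr(r-1)+2r(n-rk)$, and the number of families
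of $r$ clusters is the coefficient in (\ref{hilbk}). This proves Theorem
\ref{allk}, except for its last sentence, which is Lemma \ref{limit} below.

\subsection{The case $k=2$}

Write $J^0_n=J^0_{n,2}$ and $\Delta=\Delta(\{1,\dots,n\})$. A family of clusters
is now a matching $\mu$. For a pair $e=\{i<j\}$ put $z_e=z_i-z_j$, and let
$z_\mu=\prod_{e\in\mu}z_e$. Any two indices are neighbours unless they are
matched, so the cluster product is $\Delta/z_\mu$. The ideal $I_{n-2m,2}$ is
principal, and Lemma \ref{graded} becomes
\begin{equation}
F_m/F_{m-1}=\bigoplus_{|\mu|=m}\frac{\Delta}{z_\mu}\cdot
\C[z_1,\dots,z_n]/(z_e:\ e\in\mu).
\label{gr2}
\end{equation}
The polynomials independent of $z_j$ for each $\{i<j\}\in\mu$ map isomorphically
onto the quotient ring in (\ref{gr2}). Hence Theorem \ref{main}(b) holds for
$J_n^0$, with $\Delta/z_\mu$ in the role of $P_\mu$. If $\pi$ is a maximal
matching containing $\mu$, then
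\begin{equation}
\frac{\Delta}{z_\mu}=z_{\pi\setminus\mu}\,\frac{\Delta}{z_\pi},
\label{complete}
\end{equation}
so Theorem \ref{main}(a) also holds for $J_n^0$.

\subsubsection{Bounded degrees}\label{bounded}

Let $n$ be even, and let $P\in F_m$ have degree at most $n-2+f$ in each variable.
Its evaluation on a matching $\mu$ with $m$ pairs is the evaluation of
$\Delta/z_\mu$ times a polynomial $g$. The evaluation of $\Delta/z_\mu$ has
degree $2(n-2)$ in each $w_a$ and degree $n-1$ in each free variable. So $g$ has
degree at most $2f$ in each $w_a$ and at most $f-1$ in each free variable. Such
polynomials form a space of dimension $(2f+1)^mf^{n-2m}$.

Conversely, a power $w_a^l$ with $l\le 2f$ lifts to a monomial of degree at most
$f$ in each of the two variables of the pair. Thus any such $g$ has a lift
$\tilde g$ for which $z_{\pi\setminus\mu}\tilde g$ has degree at most $f$ in
every variable. By (\ref{complete}), $g$ arises from the polynomial
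$z_{\pi\setminus\mu}\tilde g\,\Delta/z_\pi$, which has degree at most $n-2+f$ in
every variable. Induction on $m$ proves Theorem \ref{main}(c) for $J_n^0$.

\subsubsection{The resolution}\label{resolution}

For each pair $e$, introduce a commuting variable $y_e$ and an anticommuting
variable $\theta_e$ of homological degree one. Consider the Koszul differential
\begin{equation}
d\theta_e=z_ey_e-1,\qquad dy_e=dz_i=0 .
\label{koszul}
\end{equation}
Let $\mathcal K$ be the free $\C[z]$-module spanned by the monomials
$\theta_\sigma y_\pi$, where $\sigma$ and $\pi$ are matchings on disjoint sets of
indices. It is stable under $d$. Give $\theta_\sigma y_\pi$ the degree
$\binom n2-|\pi|$. Then $d$ preserves the degree. The assignment
$y_\pi\mapsto\Delta/z_\pi$ defines a map $\mathcal K_0\to J_n^0$ which kills the
image of $d$.

\begin{lemma}
$\mathcal K$ is a free resolution of $J_n^0$.
\end{lemma}

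\begin{proof}
Filter $\mathcal K$ by $m=|\sigma|+|\pi|$, and $J_n^0$ by the $F_m$. On the
associated graded complex the term $-1$ of (\ref{koszul}) disappears, and the
matching $\mu=\sigma\cup\pi$ is preserved. For fixed $\mu$ we obtain the Koszul
complex of the regular sequence $(z_e)_{e\in\mu}$. Its only homology is
$\C[z]/(z_e:\ e\in\mu)$, generated by $y_\mu$. By (\ref{gr2}), this maps
isomorphically onto the summand $\mu$ of $F_m/F_{m-1}$. Both filtrations are
finite, and the lemma follows.
\end{proof}

To find the minimal resolution, set all $z_i=0$. The differential becomes
$d\theta_e=-1$ and preserves $\pi$. For fixed $\pi$ with $m$ pairs, we obtain the
augmented chain complex of the simplicial complex of matchings on the remaining
$s=n-2m$ indices. We use the following theorem of Bouc \cite{bouc} (see also
\cite{JW}): \emph{over $\C$, the homology of this complex in the degree
$|\sigma|=i$ is the sum of the Specht modules $S^\lambda$, over the
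self-conjugate partitions $\lambda$ of $s$ having $i$ boxes strictly above the
diagonal.}

Each such $\lambda$ contributes $N_{n,m}\dim S^\lambda=D_\lambda$ generators to
the $i$-th term of the minimal resolution. Their degree is
$\binom n2-m=(n(n-2)+|\lambda|)/2$. The minimal resolution of $J_n^0$ is
therefore (\ref{betti}).

The construction is equivariant under the symmetric group $\mathfrak S_n$, if
$\theta_\sigma y_\pi$ is transformed like $\theta_\sigma\Delta/z_\pi$. The
character of $\mathfrak S_2\wr\mathfrak S_m$ on $z_\pi$ is the restriction of the
sign, and $S^\lambda\otimes{\rm sign}\simeq S^\lambda$. So the generators
labelled by $\lambda$ form the representation induced from $S^\lambda\otimes1$ on
$\mathfrak S_s\times(\mathfrak S_2\wr\mathfrak S_m)$. This is the restriction to
$\mathfrak S_n$ of the Brauer algebra module labelled by $\lambda$.

\section{The deformed wheel condition}

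\subsection{The limit of the wheels}

\begin{lemma}\label{limit}
Let $V$ be the span of a finite set of monomials. For every $k\ge2$,
\[
\dim_K\,(J_{n,k}\cap V)\le\dim_\C\,(J^0_{n,k}\cap V).
\]
\end{lemma}

\begin{proof}
The left side is the dimension of the kernel of a matrix with entries in
$\C[q^{\pm1},p^{\pm1}]$. It can only increase under specialization, so we may
assume $q=e^{\epsilon}$ and $p=e^{\gamma\epsilon}$ with $\gamma\ne1$. The
solutions with coefficients in $\C[[\epsilon]]$ form a saturated module. Its
reduction at $\epsilon=0$ has the same dimension as the space of solutions. It
remains to show that, for a solution $P=P_0+\epsilon P_1+\cdots$, the polynomial
$P_0$ lies in $J^0_{n,k}$.

Fix $1\le i_0<\dots<i_k\le n$. The wheels on these indices are
$z_{i_a}=ze^{2\epsilon x_a}$, where $x$ is either $(0,1,\dots,k)$ or this vector
plus $(\gamma-1)v_l$, for $1\le l\le k$. Here $v_l$ has coordinates $1$ for
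$a\ge l$ and $0$ for $a<l$. At order zero in $\epsilon$, we find that $P_0$
vanishes on the diagonal $z_{i_0}=\dots=z_{i_k}=z$. At order one,
\[
P_1+2z\sum_a x_a\,\frac{\partial P_0}{\partial z_{i_a}}=0
\]
on this diagonal, for each of the $k+1$ vectors $x$. Taking differences, the
derivatives of $P_0$ along $v_1,\dots,v_k$ vanish there. These vectors span the
directions transverse to the diagonal.
\end{proof}

\subsection{The ground states}\label{ground}

From now on $k=2$. The following construction is that of \cite{pasquier}. We give
it in full, since we need to know its degrees and its value at $q=p=1$.

\begin{lemma}\label{exist}
For each maximal matching $\pi$ there is a homogeneous polynomial $P_\pi\in J_n$,
with coefficients in $\C[q^{\pm1},p^{\pm1}]$, which reduces to $\pm\Delta/z_\pi$
at $q=p=1$. For $n$ even, it has degree at most $n-2$ in each variable.
\end{lemma}

\begin{proof}
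Let first $n\ge4$ be even. Put $b_{jl}=qz_j-q^{-1}z_l$. Let $s_i$ exchange
$z_{i+ln}$ and $z_{i+1+ln}$ for all $l\in\Z$. For a polynomial
$P=b_{i,i+1}\phi$, define
\begin{equation}
T_iP=P+b_{i,i+1}\,(pz_i-p^{-1}z_{i+1})\,\frac{s_i\phi-\phi}{z_i-z_{i+1}} .
\label{T}
\end{equation}
This operator differs from the generator $-\bar t_i$ of \cite{pasquier} by a
multiple of the identity. It preserves the total degree, and a common bound on
the degrees in the separate variables. At $q=p=1$ it equals $-s_i$.

If $P\in J_n$, then $T_iP\in J_n$. Indeed, on a wheel containing both $i$ and
$i+1$ modulo $n$, the ratio $z_{i+1}/z_i$ is $q^2$ or $p^2$, and the prefactor in
(\ref{T}) vanishes. The other wheels are permuted by $s_i$, and neither
$b_{i,i+1}$ nor $z_i-z_{i+1}$ vanishes identically on them. Thus $\phi$,
$s_i\phi$ and the divided difference vanish on them.

View a perfect matching as the bijection $\pi:\Z\to\Z$ which sends $j$ to the
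representative of its partner in $]j,j+n[$. Call an interval $[j,l]$ with $j<l$
\emph{empty} if it contains no two matched points. Let $B_\pi$ be the product of
the $b_{jl}$ over the empty intervals with $1\le j\le n$. We construct $P_\pi$
divisible by $B_\pi$, by descending induction on the number of crossings.

If $\pi$ is increasing, it is the translation by $n/2$. We then take
\[
P_\pi=B_\pi=\prod_{j=1}^n\ \prod_{0<l<n/2}b_{j,j+l}.
\]
It obeys (\ref{wheel}), because one of $i_1-i_0$ and $i_2-i_1$ is less than
$n/2$. It has the stated degrees and the stated limit.

Otherwise there is an $i$ with $\pi(i+1)<\pi(i)$. The points $i$ and $i+1$ then
lie on two distinct chords which do not cross. Exchanging them gives a matching
$\pi'$ with one more crossing. The interval $[i,i+1]$ is empty for $\pi$ and for
$\pi'$, so we may put
\[
P_\pi=T_iP_{\pi'}.
\]
It lies in $J_n$ and has the stated degrees and limit. We must check that $B_\pi$
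divides it.

Let $[j,l]$ be an empty interval of $\pi$, other than a translate of $[i,i+1]$.
\begin{itemize}
\item If neither end is congruent to $i$ or $i+1$, the interval is also empty for
$\pi'$.
\item If $j\in\{i,i+1\}$, then $l<\pi(i+1)<\pi(i)$. Both $[i,l]$ and $[i+1,l]$
are then empty, for $\pi$ and for $\pi'$.
\item If $l\in\{i+n,i+n+1\}$, then $j>\pi(i)>\pi(i+1)$. Both $[j,i+n]$ and
$[j,i+n+1]$ are then empty, for $\pi$ and for $\pi'$.
\end{itemize}
Up to translation by $n$, these are all the cases. Hence $B_\pi$ divides
$B_{\pi'}$, and $B_\pi/b_{i,i+1}$ is invariant under $s_i$. This invariant factor
commutes with the divided difference in (\ref{T}), so $B_\pi$ divides $P_\pi$.

Let now $n$ be odd. Complete $\pi$ by joining its free index to $n+1$, and take
the coefficient of $z_{n+1}^{n-1}$ in the corresponding polynomial of $J_{n+1}$.
The wheels on the indices $1,\dots,n$ are the same for $n$ and for $n+1$, by the
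second form of the condition (\ref{wheel}). So this coefficient lies in $J_n$. At
$q=p=1$ it equals $\pm\Delta/z_\pi$.
\end{proof}

\subsection{All the states: proof of Theorem \ref{main}}

For each matching $\mu$, choose a maximal matching $\pi\supset\mu$ and put
\begin{equation}
P_\mu=z_{\pi\setminus\mu}\,P_\pi .
\label{Pmu}
\end{equation}
By (\ref{complete}), it reduces to $\pm\Delta/z_\mu$ at $q=p=1$. Let
$A\subset K$ be the local ring of the point $q=p=1$, and $J_A=J_n\cap A[z]$.

Consider, in a given degree $d$, the products of the $P_\mu$ by the monomials
allowed in part (b). They lie in $J_A$, and by (\ref{gr2}) their reductions form
a basis of the degree $d$ part of $J^0_n$. They are therefore a basis of a direct
summand of $A[z]_d$. By Lemma \ref{limit}, their number is at least the dimension
of $(J_n)_d$. Hence they form a basis of $(J_n)_d$ over $K$ and of $(J_A)_d$ over
$A$. This proves (b), and (a) follows from (\ref{Pmu}).

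For (c), multiply the ground states $P_\pi$ by the monomials of degree at most
$f$ in each variable. By Lemma \ref{exist}, the products have degree at most
$n-2+f$ in each variable. By section \ref{bounded}, their reductions span all the
elements of $J^0_n$ obeying this bound, a space of dimension (\ref{sphere}). The
products thus span a space of at least this dimension over $K$. Lemma \ref{limit}
gives the opposite inequality for the space of all solutions obeying the bound.

For (d), we have just seen that $J_A$ is free over $A$ and that
$J_A\otimes_A\C=J_n^0$. Take a minimal graded free resolution of $J_A$ over
$A[z]$. By flatness it stays exact after tensoring with $\C$, and it stays
minimal. By section \ref{resolution}, its terms are those of (\ref{betti}).
Tensoring it with $K$ gives the required resolution of $J_n$. \qed

\appendix

\section{The first resolutions}\label{examples}

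For $n=4$, put
\[
\alpha_1=(z_1-z_2)(z_3-z_4),\quad
\alpha_2=(z_1-z_3)(z_2-z_4),\quad
\alpha_3=(z_1-z_4)(z_2-z_3).
\]
The undeformed ground states are $\alpha_2\alpha_3$, $\alpha_1\alpha_3$ and
$\alpha_1\alpha_2$. Multiplying them by $\alpha_1$, $\alpha_2$ and $\alpha_3$
respectively gives the same polynomial three times. These are the two quadratic
relations labelled by $\lambda=(2,2)$. With one extra flux quantum,
(\ref{sphere}) gives $1+18+27=46$ states. This agrees with the count
$3\cdot2^4-2$ of the products modulo the two relations.

The next resolutions are:
\begin{align*}
n=5:\quad&0\to R(-10)^{6}\to R(-9)^{20}\to R(-8)^{15}\to J_5\to0,\\
n=6:\quad&0\to R(-15)^{16}\to R(-14)^{30}\to R(-12)^{15}\to J_6\to0,\\
n=8:\quad&0\to R(-28)^{132}\to R(-27)^{448}\to R(-26)^{420}\to R(-24)^{105}\to J_8\to0.
\end{align*}
For $n=8$ the labels are, from right to left, $\emptyset$, then $(2,2)$, then
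$(3,2,1)$, and finally $(3,3,2)$ together with $(4,2,1,1)$.

The resolution (\ref{betti}) can fail to be minimal only if two consecutive terms
have generators of the same degree. This requires two self-conjugate partitions
of the same size with diagonals of different lengths, which first happens for the
sizes $9$ and $16$. The resolution is therefore minimal over $K$ for odd $n\le7$
and for even $n\le14$.

\section{The Brauer limit}\label{brauer}

Let $S=\C[u_1,\dots,u_n,b,c]$, with all the variables of degree one, and put
$u_{i+n}=u_i+2b+c$. The rational limit of $J_n$ is the ideal $J^{\rm Br}\subset S$
of the polynomials which vanish when
\begin{equation}
u_j=u_i+b,\qquad u_l=u_j+b,\qquad i<j<l<i+n .
\label{addwheel}
\end{equation}
The proof of Lemma \ref{exist} applies with $u_j-u_l+b$ in place of $b_{jl}$, and
$u_i-u_{i+1}+c$ in place of $pz_i-p^{-1}z_{i+1}$. It gives elements
$P_\pi\in J^{\rm Br}$ which reduce to $\pm\Delta/z_\pi$, written in the variables
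$u_i$, at $b=c=0$.

Conversely, let $P\in J^{\rm Br}$. Replace $(b,c)$ by $(\epsilon b,\epsilon c)$
with $b\neq c$, and divide by the largest possible power of $\epsilon$. The
expansion in the proof of Lemma \ref{limit} shows that the part of $P$ of lowest
order in $(b,c)$ lies in $J^0_n[b,c]$. The ideal of these lowest order parts is
therefore exactly $J^0_n[b,c]$. It follows that:
\begin{itemize}
\item $J^{\rm Br}$ is generated by the $P_\pi$, or by any homogeneous elements of
$J^{\rm Br}$ with the same reductions;
\item its Hilbert series is (\ref{hilb2}) divided by $(1-x)^2$;
\item it is free over $\C[b,c]$ with fibre $J_n^0$, so that its minimal
resolution over $S$ is (\ref{betti}), with $S$ in place of $R$.
\end{itemize}

Let now $n\ge4$ be even. The Brauer loop scheme $E$ \cite{KZJ1} lies in the
vector space with coordinates $M_{ij}=M_{i+n,j+n}$, for $i<j<i+n$. Its equations
are
\begin{equation}
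\sum_{i<j<l}M_{ij}M_{jl}=0\qquad(i<l<i+n).
\label{E}
\end{equation}
A torus $T$ of rank $n+2$ acts on it, with weight $u_i-u_j+b$ on $M_{ij}$. Let
$A^T_*(E)$ be its equivariant Chow group \cite{EG} with complex coefficients,
graded by the codimension in the ambient space. The multidegree is the
push-forward ${\rm mdeg}:A^T_*(E)\to S$.

\begin{proof}[Proof of Theorem \ref{chow}]
\emph{The image lies in $J^{\rm Br}$.} The matrix whose only nonzero entries are
$M_{ij}=M_{jl}=1$ does not lie in $E$. It is fixed by the subtorus defined by
(\ref{addwheel}). Every class supported on $E$ therefore restricts to zero on
this subtorus.

\emph{The image is all of $J^{\rm Br}$.} The components of $E$ of maximal
dimension are indexed by the perfect matchings. For $b=1$ and $c=-2$, their
multidegrees are the polynomials of \cite{DFZJ}; this is the main theorem of
\cite{KZJ1}. The terms of highest degree of these polynomials are
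$\pm\Delta/z_\pi$ \cite[Lemma 2]{DFZJ}. So the multidegrees have the same
reductions as the $P_\pi$, and they generate $J^{\rm Br}$.

\emph{The map is injective.} It is enough to bound the Hilbert series of
$A^T_*(E)$ by that of $J^{\rm Br}$. Let $\mathfrak b$, $\mathfrak n$ and
$\mathfrak t$ be the spaces of upper triangular, strictly upper triangular and
diagonal $n\times n$ matrices. Separate the entries $M_{ij}$, $1\le i\le n$,
according to whether $j\le n$ or $j>n$. The equations (\ref{E}) then read
\[
E=\{(U,L)\in\mathfrak n\times(\mathfrak{gl}_n/\mathfrak b):\
U^2=0,\ UL+LU\in\mathfrak b\}.
\]
By a theorem of Melnikov \cite{melnikov}, the orbits of the upper triangular
group on $\{U\in\mathfrak n:U^2=0\}$ are indexed by the matchings $\mu$. The
representative $U=U_\mu$ has entries $1$ at the positions $(i,j)$ with
$\{i<j\}\in\mu$, and $0$ elsewhere. Over its orbit, $E$ is a vector bundle
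$E_\mu$. We compute its dimension. Put $m=|\mu|$.

Let $D$ be the diagonal matrix with entry $-1$ at the larger index of each pair
of $\mu$, and $+1$ elsewhere. Then $DU=U$ and $UD=-U$, so that
\[
[U,DL]=-D(UL+LU).
\]
The fibre of $E_\mu$ is thus isomorphic to the annihilator of $[\mathfrak n,U]$
in $\mathfrak{gl}_n/\mathfrak b=\mathfrak n^*$. It has dimension
$\binom n2-\dim[\mathfrak n,U]$.

The space $[\mathfrak t,U]$ is spanned by the $m$ matrix units occurring in $U$,
and every element of $[\mathfrak n,U]$ has zero entries at these positions. Hence
the orbit has dimension $m+\dim[\mathfrak n,U]$. The stratum $E_\mu$ has
dimension $\binom n2+m$, and codimension $\binom n2-m$ in the ambient space.

The same computation shows that the stabilizer of $U$, in the solvable group
generated by $T$ and the upper unitriangular matrices, has rank $n+2-m$. So
$A^T_*(E_\mu)$ is a polynomial ring in $n+2-m$ variables, shifted to start in
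degree $\binom n2-m$. The right exact localization sequences of the
stratification now bound the Hilbert series of $A^T_*(E)$ by
\[
\sum_mN_{n,m}\,\frac{x^{\binom n2-m}}{(1-x)^{n+2-m}},
\]
which is the Hilbert series of $J^{\rm Br}$.
\end{proof}

In particular, $A^T_*(E)$ is generated by the classes of the components of
maximal dimension. The class of any other component would not lie in the
submodule that they generate, as one sees by restricting to their complement.
This gives another proof that $E$ is equidimensional, a result attributed to
Rothbach in \cite{KZJ2}.

\end{document}
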